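\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
\Large\bf Removing Hidden Bias of Any Finite Size: Identification and Rate-Optimal Sensitivity Analysis for Observational Studies with Treatment Doses
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sensitivity analysis is expected to leave an interval of treatment effects that no amount of data can narrow. We show that this expectation is wrong for Rosenbaum's model for treatment doses when effects are additive. If the dose takes infinitely many values, then the entire dose--response curve is point identified, whatever the finite size of the hidden bias and whatever the distribution of the outcomes. No instrument, proxy, or tail condition is needed. We construct a randomization test that is valid in finite samples, is computed by linear programming, and has infinite design sensitivity against every continuous additive effect. We also determine how fast hidden bias can be removed. For a linear effect, outcome scale $\sigma$, and sensitivity parameter $\Gamma$, the optimal worst-case length of a sensitivity interval has order $\sigma\log\Gamma/\sqrt K$ with $K$ dose levels, and order $\sigma\log\Gamma\,(\log\log N/\log N)^{1/2}$ with continuous doses and $N$ subjects. Our test attains both rates. It also gives a band for the whole curve that is optimal up to a factor $\log\log N$.
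\end{abstract}

\section{Introduction: Background and Our Main Contributions}

Matching and stratification control measured confounders, and a sensitivity analysis asks what an unmeasured confounder could still do. With treatment doses, the standard model for this purpose is that of \citet{ros89} and \citet{gkr98}. Exact analyses under this model are available for pairs and, with binary outcomes, for general matched sets \citep{zsh24}. \citet{zh24} covered general sets and general outcomes by a linear program that bounds ratios of assignment probabilities. \citet{hck24} derived design sensitivities for pairs. For related models without matching, \citet{dt25} bounded the dose--response curve. Throughout this literature, the effect is treated as partially identified once hidden bias is allowed.

Behind these methods lies a more basic question, raised by \citet{ros03}: how much protection against hidden bias do doses provide? To answer it, one must know what the best valid analysis can conclude. We give the answer for additive effects, which include Fisher's sharp null and the linear effect model. Our contributions are as follows.

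\begin{itemize}
\item In Section~\ref{sec:id}, we prove that an additive dose--response curve is point identified under every finite amount of hidden bias, provided that the dose takes infinitely many values (\textbf{Contribution 1}). The size of the bias need not be known, and neither the curve nor the outcome distribution is restricted.
\item In Section~\ref{sec:test}, we construct a sensitivity analysis that is valid in finite samples (\textbf{Contribution 2}). In a large stratum, it rejects Fisher's null at every $\Gamma$ whenever there is a continuous additive effect. In matched sets, its design sensitivity against linear effects grows without bound with the set size (\textbf{Contribution 3}).
\item We find the optimal rate at which sensitivity intervals shrink, with matching upper and lower bounds for a linear effect and nearly matching bounds for a nonparametric curve (\textbf{Contribution 4}).
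\end{itemize}

Table~\ref{tab} summarizes the rates. The closest earlier result on infinite design sensitivity is that of \citet{hp21} for binary treatments. It relies on light tails, such as normal tails, and has no counterpart for logistic errors. Our argument uses variation in the dose in place of the tails of the outcome. Identification without instruments is also known for linear systems with independent non-Gaussian components \citep{rei50,lsz24}, and for selection models through the tails of the outcome \citep{dm13}. Here the outcome may depend on the confounder in any way, and the baseline dose distribution is arbitrary.

\begin{table}[ht]
\centering
\caption{Worst-case width left by a sensitivity analysis in large samples, up to constants. Doses lie in $[0,1]$, $\gamma=\log\Gamma$, and $\sigma$ is the outcome scale.}\label{tab}
\smallskip
\begin{tabular}{llc}
\toprule
Analysis & Setting & Width\\
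\midrule
Ratio bounds alone & Slope, any doses & at least $\gamma\sigma$\\
This work (optimal) & Slope, $K$ dose levels & $\gamma\sigma/\sqrt K$\\
This work (optimal) & Slope, continuous doses & $\gamma\sigma(\log\log N)^{1/2}/(\log N)^{1/2}$\\
This work & Curve, continuous doses & at most $\gamma\sigma(\log\log N)^{3/2}/(\log N)^{1/2}$\\
\bottomrule
\end{tabular}
\end{table}

All proofs are in Appendix~A.

\section{Review}

\subsection{Randomization Inference and Sensitivity Analysis with Treatment Doses}

Consider one stratum or matched set of $N$ subjects who share their measured confounders. Subject $j$ has dose $Z_j$, potential outcomes $r_j(z)$, observed outcome $R_j=r_j(Z_j)$, and an unmeasured confounder $u_j\in[0,1]$. Doses are scaled to lie in $[0,1]$. Write $\Gamma=e^\gamma$ with $\gamma>0$, and put $\theta_j=\gamma(u_j-1/2)$. In Rosenbaum's model, doses are independent given the potential outcomes and confounders, with
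\begin{equation}\label{eq:model}
P(Z_j\in dz\mid \theta_j,r_j(\cdot))\propto e^{\theta_jz}\,\eta(dz),\qquad |\theta_j|\le\gamma/2,
\end{equation}
where $\eta$ is an arbitrary finite measure. We then say that the \emph{bias is at most $\gamma$}.

Let $\mathcal F$ collect the potential outcomes and confounders, and let $\mathcal Z$ be the set of permutations of the observed doses. Conditioning removes $\eta$:
\begin{equation}\label{eq:perm}
P(\mathbf Z=\mathbf z\mid\mathcal F,\mathcal Z)\propto\exp\Big(\sum_j\theta_jz_j\Big),\qquad \mathbf z\in\mathcal Z.
\end{equation}
Different matched sets are independent. An effect is \emph{additive} with curve $g$ if
\begin{equation*}
H_g:\quad r_j(z)=r_j+g(z)\quad\text{for all $j$ and $z$}.
\end{equation*}
Fisher's sharp null is $g=0$, and a linear effect is $g(z)=\beta z$.

\subsection{The Sampling Model for Identification and Power}

Validity will be proved under \eqref{eq:perm}, with $\mathcal F$ fixed and arbitrary. To study power we suppose, as in \citet{ros04}, that subjects are independent draws from a population. The \emph{design sensitivity} is the supremum of the values of $\Gamma$ at which the power tends to one. It is usually computed in populations without hidden bias, but we allow hidden bias as well.

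Let $\mathcal M_\gamma$ be the set of probability measures $F(d\theta,dr)$ on $[-\gamma/2,\gamma/2]\times\mathbb R$, and define
\begin{equation}\label{eq:G}
G_F(y\mid z)=\frac{\int e^{\theta z}\mathbf 1\{r\le y\}\,dF}{\int e^{\theta z}\,dF}.
\end{equation}
By Bayes' rule, in a population obeying \eqref{eq:model} and $H_g$, the distribution function of $r=R-g(Z)$ given $Z=z$ is $G_F(\cdot\mid z)$. Here $F$ is proportional to the law of $(\theta,r)$ divided by $\int e^{\theta z}\eta(dz)$. In particular, $r$ has the same conditional law given $\theta$ under $F$ as in the population. Conversely, any $F\in\mathcal M_\gamma$ and any dose distribution $\nu$ arise from such a population: take $\eta(dz)=\nu(dz)/\int e^{\theta z}dF$.

\section{Point Identification of Additive Dose--Response Curves under Hidden Bias}\label{sec:id}

\begin{theorem}\label{thm:id}
Consider two populations with additive effects and measurable curves $g_1$ and $g_2$, each with some finite bias. Suppose that they give the same distribution of $(Z,R)$, and that $Z$ is not supported on a finite set. Then $g_1(Z)-g_2(Z)$ is almost surely constant.
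\end{theorem}

The two populations may differ in $\gamma$, in $\eta$, and in the joint law of $(u,r)$. The condition on $Z$ cannot be dropped: the proof of Theorem~\ref{thm:lower} shows that identification can fail for every finite set of doses and every $\gamma>0$.

The mechanism is easiest to see for a linear effect. Formula \eqref{eq:G} makes sense for every real $z$, including doses that no subject could receive. Along this extended family, the Fisher information about $z$ is at most the tilted variance of $\theta$. That variance is the derivative of the tilted mean of $\theta$, so its integral over the whole line is at most $\gamma$. Hidden bias therefore has a finite budget of information. A causal shift with slope $\beta$ spends information at a rate of order $\beta^2/\sigma^2$ at least, and it never stops. Because \eqref{eq:G} is analytic in $z$, agreement at the observed doses forces agreement far outside their range, where the budget runs out. With $K$ doses, agreement extends over a distance of order $K/\gamma$. This gives $(\beta^2/\sigma^2)(K/\gamma)\lesssim\gamma$, which is the rate in Table~\ref{tab}.

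\begin{remark}
The theorem can be applied at each value of the measured confounders, so $g$ and $\eta$ may depend on them. Its proof uses only a set of doses with an accumulation point, so it also covers unbounded continuous doses.
\end{remark}

\section{A Finite-Sample Valid and Rate-Optimal Sensitivity Analysis}\label{sec:test}

\subsection{The Test and Its Validity}

Choose $K$ disjoint dose windows $[z_k,z_k+w]\subset[0,1]$, where $w\ge0$. They may depend on $\mathcal Z$. Let $n_k$ be the number of subjects in window $k$, and let $M=\sum_kn_k$. To test $H_{g_0}$, let $\widehat G_k$ be the empirical distribution function of the adjusted responses $a_j=R_j-g_0(Z_j)$ in window $k$. Define
\begin{align}
D&=\inf_{F\in\mathcal M_\gamma}\ \max_k\ n_k\sup_y\big|\widehat G_k(y)-G_F(y\mid z_k)\big|,\notag\\
\overline p&=\min\big\{1,\ 2(eM)^{K+2}\exp(\gamma wM-2D^2/M)\big\}.\label{eq:p}
\end{align}
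Set $\overline p=1$ if a window is empty. The test asks whether one confounder distribution can explain the adjusted responses at all $K$ doses at once.

\begin{theorem}\label{thm:valid}
Under $H_{g_0}$ and \eqref{eq:perm}, we have $P(\overline p\le\alpha\mid\mathcal F,\mathcal Z)\le\alpha$ for every $N$, every $\mathcal F$, and every $\alpha\in(0,1)$.
\end{theorem}

Thus the set $\mathcal C$ of curves $g_0$ with $\overline p>\alpha$ is a $1-\alpha$ confidence set whenever the bias is at most $\gamma$.

\begin{remark}
After clearing the denominator in \eqref{eq:G}, a proposed upper bound on $D$ is a system of linear inequalities in $F$. We may restrict $r$ to the observed adjusted responses, by rounding it up to the next one, or down to the largest if there is none. Restricting $\theta$ to a grid of mesh $1/M$ increases $D$ by at most $2$. Bisection over linear programs of polynomial size therefore gives a lower bound on $D$ within $3$ of its value. All our results hold with this bound in place of $D$.
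\end{remark}

\subsection{Infinite Design Sensitivity and Rates of Convergence}

We use one of the following two designs.

\begin{condition}\label{c:dose}
(i) \emph{Continuous doses.} The dose has a density on $[0,1]$ that lies between $\kappa$ and $1/\kappa$ for some $\kappa>0$. We take $K=K_N=\lfloor\log N/(25\log\log N)\rfloor$, $z_k=(k-1)/K$, and $w=N^{-1/2}$.

(ii) \emph{Ordinal doses.} The dose takes $K$ fixed values $z_1,\dots,z_K$, each with positive probability. We take $w=0$.
\end{condition}

With continuous doses, curves are normalized to vanish at $0$. The first result places no condition on the outcome distribution.

\begin{theorem}\label{thm:cons}
Assume Condition~\ref{c:dose}(i), an additive effect with continuous curve $g$, and any finite bias. Fix any $\gamma>0$ and any compact class $\mathcal G\subset C[0,1]$ of curves. For every $b>0$, with probability tending to one, every $g_0\in\mathcal C\cap\mathcal G$ satisfies $\|g_0-g\|_\infty<b$. In particular, if $g\ne0$, the test of Fisher's null has infinite design sensitivity.
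\end{theorem}

To state a rate we need a scale for the outcome.

\begin{condition}\label{c:scale}
For some constants $c_0$ and $\sigma$, we have $E(|r-c_0|\mid u)\le\sigma$ almost surely.
\end{condition}

When $r$ is independent of $u$, this only bounds the mean absolute deviation of $r$. It is a condition for power, and is not needed for validity.

\begin{theorem}\label{thm:rate}
Assume Condition~\ref{c:scale} and a bias of at most $\gamma$. The following hold with probability tending to one as $N\to\infty$.

(a) Suppose that $g(z)=\beta z$, that either part of Condition~\ref{c:dose} holds, and that $K\ge\max(120,32\gamma)$. Then every slope $\beta_0$ that is not rejected satisfies
\[
|\beta_0-\beta|\le 60\,\gamma\sigma/\sqrt K .
\]
Under Condition~\ref{c:dose}(i), the convergence is uniform over populations with the given $\kappa$ and $\sigma$, and over $\gamma\in[\gamma_*,K_N/32]$ for any fixed $\gamma_*>0$.

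(b) Suppose that Condition~\ref{c:dose}(i) holds and that $g$ is $B$-Lipschitz, with $B$ and $\gamma$ fixed. Then every $B$-Lipschitz $g_0\in\mathcal C$ satisfies
\[
\|g_0-g\|_\infty\le C\gamma\sigma\,(\log\log N)^{3/2}/(\log N)^{1/2},
\]
where $C$ is an absolute constant.
\end{theorem}

The procedure uses neither $\sigma$ nor $\kappa$. Asymptotically, it does not need a bound on the bias either.

\begin{corollary}\label{cor:free}
Assume a linear effect, Conditions~\ref{c:dose}(i) and~\ref{c:scale}, and an unknown finite bias. Run the analysis at $\gamma=(\log N)^{1/4}$. The confidence set for $\beta$ has coverage at least $1-\alpha$ for all large $N$, and its diameter tends to zero in probability.
\end{corollary}

Now consider $I$ matched sets of a common size $n$. Compute \eqref{eq:p} in each set with $g_0=0$. Reject Fisher's null if the number of sets with $\overline p\le1/4$ exceeds the $1-\alpha$ quantile of the Binomial$(I,1/4)$ distribution.

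\begin{corollary}\label{cor:sets}
This test has level $\alpha$ for all $I$ and $n$. Suppose that each set is sampled from a population satisfying Conditions~\ref{c:dose}(i) and~\ref{c:scale}, with a common slope $\beta\neq0$, common $\kappa$ and $\sigma$, and a common bound on the bias. Then, for every sufficiently large fixed $n$, the design sensitivity as $I\to\infty$ is at least $\exp\{|\beta|\sqrt{K_n}/(61\sigma)\}$.
\end{corollary}

\subsection{Optimality among All Valid Sensitivity Analyses}

Let $f$ be the density of $(\sigma/2)(X+X')$, where $X$ is standard normal and $X'$ is an independent standard Laplace variable. Let $P_\beta$ be the population with no hidden bias in which $Z\sim\nu$, $r\sim f$, and $R=r+\beta Z$. It satisfies Condition~\ref{c:scale}.

\begin{theorem}\label{thm:lower}
Let $\mathcal C'$ be any confidence set for the slope that has coverage at least $1-\alpha$ in every population with dose distribution $\nu$, a linear effect, and bias at most $\gamma$.

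(a) If $\nu$ is supported on at most $K$ points, where $K\ge\gamma$, then for every $N$,
\[
P_\beta\big\{\operatorname{diam}\mathcal C'\ge\gamma\sigma/(40\sqrt K)\big\}\ge1-2\alpha .
\]

(b) For any $\nu$ on $[0,1]$, the same bound holds with $K=\lceil2\log N/\log\log N\rceil$ and with $1-2\alpha-o(1)$ on the right.
\end{theorem}

Theorem~\ref{thm:rate}(a) is therefore optimal up to an absolute constant in both designs. A band for $B$-Lipschitz curves gives a confidence set for slopes in $(-B,B)$, so Theorem~\ref{thm:rate}(b) is optimal up to a factor $\log\log N$.

\section{Ratio Bounds and Neyman-Type Weak Nulls}

Both the form of model \eqref{eq:model} and additivity matter. The sharp-null test of \citet{zh24} uses the following consequence of \eqref{eq:perm} for any two assignments in a matched set:
\begin{equation}\label{eq:ratio}
\frac{P(\mathbf Z=\mathbf z\mid\mathcal F,\mathcal Z)}{P(\mathbf Z=\mathbf z'\mid\mathcal F,\mathcal Z)}\le\exp\Big\{\gamma\sum_j(z_j-z_j')_+\Big\}.
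\end{equation}
These bounds lose the information that gives identification.

\begin{prop}\label{prop:ratio}
Consider a test of Fisher's null that has level $\alpha$ under all assignment laws that are independent across sets and satisfy \eqref{eq:ratio}. If $\gamma\ge4|\beta|/\sigma$, then its power under $P_\beta$ is at most $\alpha$, whatever the number and sizes of the sets.
\end{prop}

Against the same alternative, the design sensitivity in Corollary~\ref{cor:sets} tends to infinity with the set size. Next, average effects are not identified when effects may vary freely between subjects.

\begin{example}
Let $u\in\{0,1\}$ with $P(u=1\mid Z=z)=\pi(z)=e^{\gamma z}/(1+e^{\gamma z})$, so that \eqref{eq:model} holds. Let $V$ be uniform on $[0,1]$ and independent of $(u,Z)$. Put $r(z)=1-\pi(z)V$ if $u=1$, and $r(z)=\{1-\pi(z)\}V$ if $u=0$. Then $R$ is uniform and independent of $Z$, exactly as under no effect. Yet $E\,r(z)=\{1+P(u=1)-\pi(z)\}/2$ is strictly decreasing in $z$.
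\end{example}

\section{Discussion}

Under Rosenbaum's dose model, hidden bias does not limit what can eventually be learned about an additive effect. It changes the worst-case rate from a power of $N$ to a power of $\log N$. This also shows how strong the model is. An investigator who trusts its log-linear form can in principle remove any finite bias, while one who trusts only the ratio bounds \eqref{eq:ratio}, or who allows unrestricted effect heterogeneity, cannot.

These results describe limits of inference. Our constants are large, the rates are slow, and we do not claim that the test improves on existing methods at usual sample sizes. We have not closed the factor $\log\log N$ for curves, and we do not know whether the growth in Corollary~\ref{cor:sets} is the best possible.

\section*{Appendix A: Proofs}

For $F_i\in\mathcal M_\gamma$, $i=1,2$, complex $z$, and real $\omega$, write
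\[
\psi_i(z,\omega)=\int e^{\theta z+\mathrm i\omega r}\,dF_i,\qquad A_i(z,\omega)=\frac{\psi_i(z,\omega)}{\psi_i(z,0)} .
\]
For real $z$, $A_i(z,\cdot)$ is the characteristic function of $G_{F_i}(\cdot\mid z)$. Put
\[
U_\omega(z)=\psi_2(z,\omega)\psi_1(z,0),\qquad V_\omega(z)=\psi_1(z,\omega)\psi_2(z,0).
\]
Each of $U_\omega$ and $V_\omega$ has the form $\int e^{sz}\mu(ds)$, where $\mu$ is a complex measure on $[-\gamma,\gamma]$ of total variation at most one. Each is therefore entire and bounded by $e^{\gamma|\mathrm{Re}\,z|}$. For real $t$, we have $e^{-\gamma|t|}\le\psi_1(t,0)\psi_2(t,0)\le e^{\gamma|t|}$.

\subsection*{A.1\quad Proof of Theorem~\ref{thm:id}}

Let $\gamma$ bound both biases, and let $h=g_1-g_2$. Equality of the observed distributions gives a set $S$ of full dose probability such that
\begin{equation}\label{eq:shift}
A_2(z,\omega)=e^{\mathrm i\omega h(z)}A_1(z,\omega)\qquad(z\in S,\ \omega\in\mathbb R).
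\end{equation}
The set $S$ is infinite and bounded, so it has an accumulation point. We show that this and \eqref{eq:shift} force $h$ to be constant on $S$.

Choose $\omega_0>0$ such that $U_\omega(0)V_\omega(0)\ne0$ for $|\omega|\le\omega_0$. For such $\omega$, the function $W_\omega=U_\omega/V_\omega$ is meromorphic and not identically zero. By \eqref{eq:shift}, $U_\omega V_{\omega/2}^2=V_\omega U_{\omega/2}^2$ on $S$, and hence everywhere. Thus $W_\omega=W_{\omega/2}^2$. Iterating, the order of $W_\omega$ at any point is divisible by every power of two. So $W_\omega$ has no zeros and no poles.

An entire quotient of two entire functions of exponential type has exponential type, and a zero-free entire function of exponential type has the form $e^{a+bz}$ \citep{levin}. Since $|W_\omega|=1$ at infinitely many real points, $W_\omega(z)=c_\omega e^{\mathrm i\lambda z}$ with $|c_\omega|=1$ and $\lambda$ real.

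For real $y$, we now have $|U_\omega(\mathrm iy)|=e^{-\lambda y}|V_\omega(\mathrm iy)|$. Both moduli are at most one, so
\[
|U_\omega(\mathrm iy)V_\omega(\mathrm iy)|\le e^{-|\lambda y|}.
\]
This product is the Fourier transform of a nonzero, compactly supported complex measure. If $\lambda\ne0$, Fourier inversion would give that measure a real-analytic density, which is impossible. Hence $\lambda=0$ and $U_\omega=c_\omega V_\omega$.

Finally, fix $z,z'\in S$. For all small $\omega$, both $V_\omega(z)$ and $V_\omega(z')$ are nonzero, so $e^{\mathrm i\omega h(z)}=c_\omega=e^{\mathrm i\omega h(z')}$. Therefore $h(z)=h(z')$. \qed

\subsection*{A.2\quad Proof of Theorem~\ref{thm:valid}}

We compare \eqref{eq:perm} with independent assignments by matrix scaling, a standard device for permanents \citep{lsw}. Condition on the doses of all subjects outside the windows. The other $M$ subjects still follow \eqref{eq:perm}, and their adjusted responses $a_j=r_j$ are fixed. The statistic depends only on their window labels $\ell_j$.

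Round each dose down to the left end of its window. This changes each weight in \eqref{eq:perm} by a factor between $e^{-\gamma wM/2}$ and $e^{\gamma wM/2}$. Every event is thus at most $e^{\gamma wM}$ times as likely as in the rounded model.

In the rounded model, form the $M\times M$ weight matrix with $n_k$ columns equal to $(e^{\theta_jz_k})_j$. A positive square matrix has a unique doubly stochastic rescaling of its rows and columns \citep{sink}. By uniqueness, equal columns remain equal. The rescaled entries are therefore $p_{jk}/n_k$, where
\[
p_{jk}=c_jd_ke^{\theta_jz_k},\qquad c_j,d_k>0,\qquad\sum_kp_{jk}=1,\qquad\sum_jp_{jk}=n_k .
\]
The permanent of a doubly stochastic $M\times M$ matrix is at least $M!/M^M$ \citep{ego,fal}. A label vector with the observed counts thus has probability at most
\[
\frac{M^M}{M!}\prod_k\frac{n_k!}{n_k^{n_k}}\prod_jp_{j\ell_j}\le(eM)^K\prod_jp_{j\ell_j}.
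\]
Here we used $M^M/M!\le e^M$ and $n!/n^n\le e\sqrt n\,e^{-n}$. The last product is the law of independent labels.

Let $F\in\mathcal M_\gamma$ put mass proportional to $c_j$ at $(\theta_j,a_j)$. Then $n_kG_F(y\mid z_k)=\sum_jp_{jk}\mathbf 1\{a_j\le y\}$, so
\[
D\le\max_{k,y}\Big|\sum_j(\mathbf 1\{\ell_j=k\}-p_{jk})\mathbf 1\{a_j\le y\}\Big| .
\]
There are at most $KM\le M^2$ sums to consider. Under independent labels, Hoeffding's inequality bounds the probability that a given sum reaches $t$ in absolute value by $2e^{-2t^2/M}$. Hence $P(D\ge t\mid\mathcal F,\mathcal Z)\le2(eM)^{K+2}e^{\gamma wM-2t^2/M}$. \qed

\subsection*{A.3\quad A Sampling Event and the Proof of Theorem~\ref{thm:cons}}

Let $F_1$ represent the true population. The test rejects when $D\ge t_\alpha$, where
\[
t_\alpha^2=(M/2)\{\gamma wM+(K+2)\log(eM)+\log(2/\alpha)\}.
\]
Let $\widehat H_k$ be the empirical distribution function of the $r_j$ in window $k$, and put $\epsilon=N^{-1/5}$. Let $\mathcal E_N$ be the event that, for every $k$,
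\[
(t_\alpha+3)/n_k\le\epsilon\qquad\text{and}\qquad\|\widehat H_k-G_{F_1}(\cdot\mid z_k)\|_\infty\le\epsilon .
\]
We claim that $P(\mathcal E_N)\to1$.

Under Condition~\ref{c:dose}(i), binomial tail bounds give $n_k\ge\kappa\sqrt N/2$ for all $k$ and $M\le2K\sqrt N/\kappa$, with probability tending to one. Then $t_\alpha=O\{N^{1/4}(\log N)^{3/2}\}$ for $\gamma\le K/32$, which gives the first inequality. Given the labels, the $r_j$ in window $k$ are independent with a common law. That law is within $e^{\gamma_0w}-1$ of $G_{F_1}(\cdot\mid z_k)$, where $\gamma_0$ bounds the true bias. The Dvoretzky--Kiefer--Wolfowitz inequality gives the second inequality. These bounds have the uniformity stated in Theorem~\ref{thm:rate}(a). Under Condition~\ref{c:dose}(ii), $n_k$ has order $N$ and $t_\alpha=O(\sqrt{N\log N})$, and the same argument applies.

On $\mathcal E_N$, each curve $g_0$ that is not rejected has some $F_2\in\mathcal M_\gamma$ with
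\begin{equation}\label{eq:fit}
\|\widehat G_k-G_{F_2}(\cdot\mid z_k)\|_\infty\le\epsilon\qquad\text{for all }k .
\end{equation}
Note that $a_j=r_j+h(Z_j)$, where $h=g-g_0$.

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
We show that the conclusion holds on $\mathcal E_N$ for all large $N$. Otherwise, along a sequence $N\to\infty$, there are data sets in $\mathcal E_N$ and unrejected curves $g_N\in\mathcal G$ with $\|g_N-g\|_\infty\ge b$. Let $F_{2,N}$ satisfy \eqref{eq:fit}. Passing to a subsequence, $g-g_N$ converges uniformly to a continuous $h$ with $h(0)=0$ and $\|h\|_\infty\ge b$.

If $z_{k(N)}\to z$, then $G_{F_{2,N}}(\cdot\mid z_{k(N)})$ converges weakly to $G_{F_1}(\cdot-h(z)\mid z)$. Taking $k(N)=1$, so that $z_{k(N)}=0$, shows that the $r$-marginals of $F_{2,N}$ are tight. A further subsequence of $F_{2,N}$ therefore converges weakly to some $F_2\in\mathcal M_\gamma$. Passing to the limit in \eqref{eq:G} gives \eqref{eq:shift} with $S=[0,1]$. By Section~A.1, $h$ is constant, a contradiction. For the last assertion, take $\mathcal G=\{0\}$.
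\end{proof}

\subsection*{A.4\quad Three Lemmas}

In Sections A.4 and A.5, assume Condition~\ref{c:scale}. We translate the outcomes so that $c_0=0$. Tilting by $e^{\theta t}$ does not change the law of $r$ given $\theta$. Thus $G_{F_1}(\cdot\mid t)$ has absolute first moment at most $\sigma$ for every real $t$, and
\begin{equation}\label{eq:near1}
|A_1(t,\omega)-1|\le1/2\qquad(t\in\mathbb R,\ |\omega|\le1/(2\sigma)).
\end{equation}

\begin{lemma}[Information budget]\label{lem:budget}
For $i=1,2$ and every $\omega$, we have $\int_{\mathbb R}|\partial_tA_i(t,\omega)|^2\,dt\le\gamma$.
\end{lemma}
\begin{proof}
Let $E_t$ denote expectation under $F_i$ tilted by $e^{\theta t}$. Then $\partial_tA_i=E_t\{(\theta-E_t\theta)e^{\mathrm i\omega r}\}$. Hence $|\partial_tA_i|^2\le\mathrm{var}_t(\theta)=\partial_tE_t\theta$. Finally, $E_t\theta$ stays in an interval of length $\gamma$.
\end{proof}

\begin{lemma}\label{lem:cf}
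Assume $\mathcal E_N$ and \eqref{eq:fit}. Let $0<\omega\le1/(2\sigma)$, and suppose that $\omega|h(z)-h(z_k)|\le\xi\le1$ on window $k$. Then
\[
|A_2(z_k,\omega)-e^{\mathrm i\omega h(z_k)}A_1(z_k,\omega)|\le20\sqrt\epsilon+\xi .
\]
\end{lemma}
\begin{proof}
Suppose that two distribution functions are within $\epsilon$, and that the first has mass at most $q$ outside an interval of length $2Y$. Integration by parts on that interval shows that their characteristic functions at $\omega$ differ by at most $2q+4\epsilon+2\omega Y\epsilon$.

Apply this to $G_{F_1}(\cdot\mid z_k)$ and $\widehat H_k$, with $Y=\sigma/\sqrt\epsilon$ and $q=\sqrt\epsilon$. The difference is at most $7\sqrt\epsilon$. Apply it to $\widehat G_k$ and $G_{F_2}(\cdot\mid z_k)$, using the interval centered at $h(z_k)$ with $Y=\sigma/\sqrt\epsilon+\xi/\omega$ and $q=\sqrt\epsilon+2\epsilon$. The difference is at most $13\sqrt\epsilon$. Lastly, the characteristic function of $\widehat G_k$ is within $\xi$ of $e^{\mathrm i\omega h(z_k)}$ times that of $\widehat H_k$.
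\end{proof}

Let $\zeta$ be the smallest gap between the $z_k$, and put
\[
T=K/(32\gamma),\qquad\epsilon_*=e^{-4K}(\gamma\zeta/K)^K .
\]

\begin{lemma}[Extrapolation]\label{lem:ext}
Let $K\ge\max(120,32\gamma)$. Let $E(z)=\int e^{sz}\mu(ds)$, where $\mu$ is a complex measure on $\{s\in\mathbb C:|s|\le3\gamma\}$ of total variation at most $2$. If $|E(z_k)|\le3e^{3\gamma}\epsilon_*$ for all $k$, then $|E(z)|\le e^{-K/2}$ for all complex $z$ with $|z|\le T$.
\end{lemma}
\begin{proof}
Interpolate $E$ at the $z_k$ by a polynomial of degree less than $K$. Since $T\ge1$, we have $|z-z_k|\le2T$. By Lagrange's formula, the polynomial is bounded by
\[
3e^{3\gamma}\epsilon_*K(2T/\zeta)^{K-1}\le3e^{3\gamma}\epsilon_*\{K/(\gamma\zeta)\}^K\le e^{-3K}.
\]
By the Hermite--Genocchi formula, the remainder is at most
\[
\frac{(2T)^K}{K!}\sup_{|z|\le T}|E^{(K)}(z)|\le2e^{3K/32}(6e/32)^K\le2e^{-0.57K}.
\]
The sum of these bounds is at most $e^{-K/2}$.
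\end{proof}

\subsection*{A.5\quad Proof of Theorem~\ref{thm:rate}}

We work on $\mathcal E_N$, with an unrejected curve and its $F_2$. Under Condition~\ref{c:dose}(ii), $\epsilon_*$ is fixed and we can take $\xi=0$. Under Condition~\ref{c:dose}(i), $\zeta=1/K$ and $K\log K\le(\log N)/25$, so $\epsilon_*\ge N^{-2/25-o(1)}$. In every use below, $\xi=O(N^{-1/2}\log N)$, while $\sqrt\epsilon=N^{-1/10}$. For large $N$, Lemma~\ref{lem:cf} therefore gives
\begin{equation}\label{eq:nodes}
|A_2(z_k,\omega)-e^{\mathrm i\omega h(z_k)}A_1(z_k,\omega)|\le\epsilon_*\qquad\text{for all }k .
\end{equation}

\paragraph{Part (a).} Here $h(z)=\delta z$ with $\delta=\beta-\beta_0$. Suppose that $|\delta|>60\gamma\sigma/\sqrt K$. Put $\lambda=30\gamma/\sqrt K$ and $\omega=\lambda/|\delta|<1/(2\sigma)$. Then \eqref{eq:nodes} holds, since we can take $\xi=\lambda w\le3\gamma w$.

Because $\gamma^2+\lambda^2\le9\gamma^2$, Lemma~\ref{lem:ext} applies to $E(z)=U_\omega(z)-e^{\mathrm i\omega\delta z}V_\omega(z)$. Dividing by $\psi_1(t,0)\psi_2(t,0)$ gives
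\[
|A_2(t,\omega)-e^{\mathrm i\omega\delta t}A_1(t,\omega)|\le e^{K/32-K/2}\le1/4\qquad(-T\le t\le T).
\]
Let $\ell=\pi/\lambda$. The factor $e^{\mathrm i\omega\delta t}$ changes sign when $t$ increases by $\ell$. By \eqref{eq:near1}, whenever $[t,t+\ell]\subset[-T,T]$,
\[
|A_2(t+\ell,\omega)-A_2(t,\omega)|\ge|A_1(t+\ell,\omega)+A_1(t,\omega)|-1/2\ge1/2 .
\]
By the Cauchy--Schwarz inequality, each such interval contributes at least $1/(4\ell)$ to the integral in Lemma~\ref{lem:budget}. Hence $\lfloor2T/\ell\rfloor\le4\gamma\ell$, and so $2T<\ell+4\gamma\ell^2$. This reads
\[
K/16<\pi\sqrt K/30+4\pi^2K/900,
\]
which is false for $K\ge120$. \qed

\paragraph{Part (b).} Now \eqref{eq:nodes} holds for all $0<\omega\le1/(2\sigma)$, since we can take $\xi=Bw/\sigma$. We make the argument about zeros in Section~A.1 quantitative. Below, $C$ denotes absolute constants, and $K$ is large in terms of $\gamma$. Put
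\[
m=cK/\log K,\qquad\rho=m/\gamma,\qquad J=\lceil\log_2K\rceil,
\]
where $c$ is a small absolute constant. Then $\rho\ge4$ and $2\rho\le T$. Fix $\omega\in(0,1/(2\sigma)]$. For $0\le j\le J$, write $U^{(j)}=U_{\omega/2^j}$ and $V^{(j)}=V_{\omega/2^j}$; these superscripts are indices, not derivatives.

\emph{Step 1: factorization.} Let $Q$ be one of these $2(J+1)$ functions. Then $|Q(z)|\le e^{\gamma|z|}$. Also $|Q(0)|\ge1/4$, by \eqref{eq:near1} and by \eqref{eq:nodes} at $z_1=0$. Jensen's formula on the circle of radius $8\rho$ shows that $Q$ has at most $Cm$ zeros $a$ in $|z|<4\rho$.

Divide $Q$ by the Blaschke product of these zeros for the disc $|z|<4\rho$. The quotient has no zeros in the disc, is bounded there by $e^{4m}$, and has modulus at least $1/4$ at $0$. By Harnack's inequality, the logarithm of its modulus lies in $[-Cm,Cm]$ on $|z|\le2\rho$. On this smaller disc, each Blaschke factor has modulus between $|z-a|/(6\rho)$ and $|z-a|/(2\rho)$. Hence
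\begin{equation}\label{eq:fact}
Q(z)=e^{\Phi_Q(z)}\prod_a\frac{z-a}{\rho},\qquad|\mathrm{Re}\,\Phi_Q(z)|\le Cm\quad(|z|\le2\rho),
\end{equation}
with $\Phi_Q$ analytic. It follows that $|\Phi_Q'|\le Cm/\rho=C\gamma$ on $|z|\le\rho$.

\emph{Step 2: pairing the zeros.} There are at most $K^2$ such zeros in all. Surround each by a closed disc of radius $d=1/(\gamma K^4)$. Repeatedly replace two intersecting discs by one that contains them and has at most the sum of their radii. This ends with disjoint discs of total radius at most $1/(\gamma K^2)$, whose boundaries are at distance at least $d$ from all these zeros.

Call a disc \emph{inner} if it meets $|z|\le3\rho/2$. Inner discs lie in $|z|\le2\rho$. Since $d/\rho\ge K^{-5}$, \eqref{eq:fact} gives $|Q|\ge e^{-Cm\log K}$ on their boundaries. Choose $c$ so that this bound exceeds $e^{-K/6}$.

For $j<J$, consider
\[
E_j=U^{(j)}(V^{(j+1)})^2-V^{(j)}(U^{(j+1)})^2 .
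\]
By \eqref{eq:nodes}, $|E_j(z_k)|\le3e^{3\gamma}\epsilon_*$. Lemma~\ref{lem:ext} gives $|E_j|\le e^{-K/2}$ on $|z|\le2\rho$. By Rouch\'e's theorem, the two terms of $E_j$ have equally many zeros in each inner disc.

Fix an inner disc, and let $q_j$ be the number of zeros of $U^{(j)}$ in it minus the number of zeros of $V^{(j)}$. We have shown that $q_j=2q_{j+1}$, so $2^J$ divides $q_0$. But $|q_0|\le Cm<2^J$, so $q_0=0$. The zeros of $U_\omega$ and $V_\omega$ in inner discs can thus be arranged in pairs $(a,b)$ with $|a-b|\le2/(\gamma K^2)$.

\emph{Step 3: analytic approximation.} Let $W=U_\omega/V_\omega=A_2(\cdot,\omega)/A_1(\cdot,\omega)$. Unpaired zeros lie outside $|z|\le3\rho/2$. By \eqref{eq:fact},
\[
\frac{W'(z)}{W(z)}=\Psi(z)+\sum_{(a,b)}\Big(\frac1{z-a}-\frac1{z-b}\Big),
\]
where $\Psi$ is analytic and $|\Psi|\le C\gamma$ on $|z|\le\rho$.

For real $t$ and $|y|<1/\gamma$, we have $|\psi_1(t+\mathrm iy,\omega)/\psi_1(t,0)-1|\le\gamma|y|/2+1/2<1$. Likewise, $\psi_2(t+\mathrm iy,0)\neq0$. So every $b$ is at distance at least $1/\gamma$ from the real line, and every paired $a$ is at distance at least $1/(2\gamma)$. Each term of the sum is therefore at most $4\gamma/K^2$ on the real line, and
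\begin{equation}\label{eq:psi}
|W'/W-\Psi|\le C\gamma/K\qquad\text{on }[-\rho,\rho].
\end{equation}

\emph{Step 4: spending the budget.} Apply Lemma~\ref{lem:ext} to $U_\omega U_{-\omega}-V_\omega V_{-\omega}$, which equals $|U_\omega|^2-|V_\omega|^2$ on the real line. It shows that $|A_2|^2$ and $|A_1|^2$ differ by at most $e^{2m-K/2}$ on $[-\rho,\rho]$. Thus $|A_1|\ge1/2$ and $|A_2|\ge1/4$ there. Lemma~\ref{lem:budget} and \eqref{eq:psi} now give $\int_{-\rho}^\rho|\Psi|^2\le C\gamma$.

The Taylor polynomial $P$ of $\Psi$ at $0$ of degree $J$ is within $C\gamma/K$ of $\Psi$ on $[-\rho/2,\rho/2]$. The orthonormal Legendre polynomials on $[-1,1]$ are uniformly bounded on $[-1/2,1/2]$ \citep[Theorem 7.3.3]{szego}. Expanding $P$ in these polynomials and using the Cauchy--Schwarz inequality, for $|t|\le\rho/4$ we get
\[
|P(t)|^2\le\frac{C(J+1)}{\rho}\int_{-\rho/2}^{\rho/2}|P|^2\le\frac{C\gamma^2(\log K)^2}{K}.
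\]
Hence $|W'/W|\le C\gamma\log K/\sqrt K$ on $[0,1]$.

By \eqref{eq:near1} and \eqref{eq:nodes}, $W(z_k)$ is within $2\epsilon_*$ of $e^{\mathrm i\omega h(z_k)}$. Since $h(0)=0$, integration gives
\[
|e^{\mathrm i\omega h(z_k)}-1|\le C\gamma\log K/\sqrt K<1 .
\]
This holds for every $\omega\in(0,1/(2\sigma)]$, so $|h(z_k)|\le C\gamma\sigma\log K/\sqrt K$. Between the $z_k$, the function $h$ changes by at most $2B/K$, which is of smaller order. Substituting $K=K_N$ finishes the proof. \qed

\begin{proof}[Proofs of Corollaries~\ref{cor:free} and~\ref{cor:sets}]
The value $(\log N)^{1/4}$ eventually exceeds the true bias, and it is $o(\sqrt{K_N})$. Corollary~\ref{cor:free} thus follows from Theorems~\ref{thm:valid} and~\ref{thm:rate}(a).

For Corollary~\ref{cor:sets}, under the null the sets reject independently, each with probability at most $1/4$. This gives the level. Now take $\gamma=|\beta|\sqrt{K_n}/(61\sigma)$. For large $n$, Theorem~\ref{thm:rate}(a) shows that each set rejects with probability at least $3/4$, so the power tends to one with $I$. The same holds for smaller $\gamma$, because $\overline p$ is nondecreasing in $\gamma$.
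\end{proof}

\subsection*{A.6\quad Proof of Theorem~\ref{thm:lower}}

We first imitate a causal shift with an unbounded confounder, and then bound the confounder without changing anything at $K$ doses. Matching finitely many values of a transform is a standard route to lower bounds for mixtures; see, for example, \citet{wy20}.

Fix distinct $z_1,\dots,z_K\in[0,1]$ with $K\ge\gamma$. Put $\tau=\sigma/2$, $s=\gamma/(20\sqrt K)$, and $\delta=s\tau=\gamma\sigma/(40\sqrt K)$. Let $\varphi$ be the standard normal density, and let $f_0(y)=e^{-|y|/\tau}/(2\tau)$. Define $\mu_y(x)=\varphi(x)f_0(y-\tau x)$. A change of variables gives
\begin{equation}\label{eq:gauss}
\int e^{szx}\mu_y(x)\,dx=e^{s^2z^2/2}f(y-\delta z).
\end{equation}
Moreover, $\mu_y(x)$ lies between $f_0(y)\varphi(x)e^{-|x|}$ and $f_0(y)\varphi(x)e^{|x|}$.

Let $d=K^{-1/2}$ and $v_k=e^{sz_kd}\in[1,2]$. For $x\in\mathbb R$ and $x_0\in[0,d)$, put $m=(x-x_0)/d$. Interpolate $v\mapsto v^m$ at $v_1,\dots,v_K$ by a polynomial $\sum_{j<K}c_jv^j$. In Newton's form, the divided difference of order $j$ is at most $|\binom mj|2^{|m|}\le4^{|m|}2^j$. It multiplies a polynomial whose absolute coefficients sum to at most $3^j$. Since $|m|\le|x|\sqrt K+1$,
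\[
\sum_{j<K}|c_j|\le4^{|x|\sqrt K}6^K,\qquad e^{sz_kx}=\sum_{j<K}c_je^{sz_k(x_0+jd)}\quad\text{for all }k .
\]
Averaging over $x_0$ gives a measurable kernel $\chi$ such that
\[
e^{sz_kx}=\int_0^{\sqrt K}e^{sz_kx'}\chi(x,x')\,dx',\qquad|\chi(x,x')|\le\sqrt K\,4^{|x|\sqrt K}6^K .
\]
Define
\[
\widetilde\mu_y(x')=\mu_y(x')\mathbf 1\{|x'|\le10\sqrt K\}+\mathbf 1\{0\le x'<\sqrt K\}\int_{|x|>10\sqrt K}\chi(x,x')\mu_y(x)\,dx .
\]
Then \eqref{eq:gauss} holds for $\widetilde\mu_y$ at every $z_k$.

We check that $\widetilde\mu_y\ge0$. For $|x|>10\sqrt K$, we have $4^{|x|\sqrt K}e^{|x|-x^2/2}\le e^{-x^2/4}$. The second term of $\widetilde\mu_y$ is therefore at most $(2\pi)^{-1/2}f_0(y)6^Ke^{-25K}$ in absolute value. On $[0,\sqrt K)$, we have $\mu_y\ge(2\pi)^{-1/2}f_0(y)e^{-3K/2}$, which is larger. Hence $|\widetilde\mu_y-\mu_y|\le\mu_y$ everywhere, and in particular $\widetilde\mu_y\ge0$.

Let $F$ be the law of $(sx,y)$ under the normalized density $\widetilde\mu_y(x)$. Then $F\in\mathcal M_\gamma$, and $G_F(\cdot\mid z_k)$ has density $f(\cdot-\delta z_k)$ for every $k$. Let $P'$ be the population with this $F$, dose distribution $\nu$, and slope $\beta-\delta$.

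In part (a), choose the $z_k$ to include the support of $\nu$. Then $P'$ and $P_\beta$ give the same observed distribution. So $\mathcal C'$ contains both $\beta$ and $\beta-\delta$ with probability at least $1-2\alpha$.

In part (b), choose any distinct $z_k$, and let $\Delta_y(z)=\int e^{szx}(\widetilde\mu_y-\mu_y)(x)\,dx$. This function vanishes at $K$ points of $[0,1]$. Bounding it by its $K$th derivative and integrating over $y$, we get, for $z\in[0,1]$ and large $K$,
\[
\int|\Delta_y(z)|\,dy\le\frac1{K!}\int|sx|^Ke^{s|x|}\varphi(x)\,dx\le\frac{\sqrt2\,e^{s^2}(s\sqrt{2K})^K}{K!}\le\frac{4\gamma^K}{K!}.
\]
Since $e^{s^2z^2/2}\ge1$, this also bounds the total variation distance between $P'$ and $P_\beta$ for one observation. With $K=\lceil2\log N/\log\log N\rceil$, the bound is $N^{-2+o(1)}$. The distance for $N$ observations tends to zero, and the conclusion follows as in part (a). \qed

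\subsection*{A.7\quad Proof of Proposition~\ref{prop:ratio}}

The function $\log f_0$ is $(2/\sigma)$-Lipschitz, and so is $\log f$, because $f$ is a mixture of translates of $f_0$. Under $P_\beta$, condition on the observed outcomes and on $\mathcal Z$. Assignments are independent across sets, with probabilities proportional to $\prod_jf(R_j-\beta z_j)$ in each set. The log ratio for two assignments is at most
\[
(2|\beta|/\sigma)\sum_j|z_j-z_j'|=(4|\beta|/\sigma)\sum_j(z_j-z_j')_+ .
\]
This conditional law therefore satisfies \eqref{eq:ratio} with the outcomes held fixed. It is one of the null laws under which the test has level $\alpha$. \qed

\begin{thebibliography}{99}
\bibitem[Dalal and Tchetgen Tchetgen(2025)]{dt25} Dalal, A. and Tchetgen Tchetgen, E. J. (2025). Partial identification of causal effects for endogenous continuous treatments. arXiv:2508.13946.
\bibitem[D'Haultf{\oe}uille and Maurel(2013)]{dm13} D'Haultf{\oe}uille, X. and Maurel, A. (2013). Another look at the identification at infinity of sample selection models. \emph{Econometric Theory}, 29.
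\bibitem[Egorychev(1981)]{ego} Egorychev, G. P. (1981). The solution of van der Waerden's problem for permanents. \emph{Advances in Mathematics}, 42.
\bibitem[Falikman(1981)]{fal} Falikman, D. I. (1981). Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix. \emph{Mathematical Notes}, 29.
\bibitem[Gastwirth et al.(1998)]{gkr98} Gastwirth, J. L., Krieger, A. M., and Rosenbaum, P. R. (1998). Dual and simultaneous sensitivity analysis for matched pairs. \emph{Biometrika}, 85.
\bibitem[Heng et al.(2024)]{hck24} Heng, S., Chiu, E. K., and Kang, H. (2024). Towards robust matched observational studies with general treatment types: consistency, efficiency, and adaptivity. arXiv:2403.14152.
\bibitem[Howard and Pimentel(2021)]{hp21} Howard, S. R. and Pimentel, S. D. (2021). The uniform general signed rank test and its design sensitivity. \emph{Biometrika}, 108.
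\bibitem[Levin(1996)]{levin} Levin, B. Ya. (1996). \emph{Lectures on Entire Functions}. American Mathematical Society.
\bibitem[Lewbel et al.(2020)]{lsz24} Lewbel, A., Schennach, S. M., and Zhang, L. (2020). Identification of a triangular two equation system without instruments. cemmap working paper CWP41/20.
\bibitem[Linial et al.(2000)]{lsw} Linial, N., Samorodnitsky, A., and Wigderson, A. (2000). A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. \emph{Combinatorica}, 20.
\bibitem[Reiers{\o}l(1950)]{rei50} Reiers{\o}l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica}, 18.
\bibitem[Rosenbaum(1989)]{ros89} Rosenbaum, P. R. (1989). Sensitivity analysis for matched observational studies with many ordered treatments. \emph{Scandinavian Journal of Statistics}, 16.
\bibitem[Rosenbaum(2003)]{ros03} Rosenbaum, P. R. (2003). Does a dose--response relationship reduce sensitivity to hidden bias? \emph{Biostatistics}, 4.
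\bibitem[Rosenbaum(2004)]{ros04} Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \emph{Biometrika}, 91.
\bibitem[Sinkhorn(1964)]{sink} Sinkhorn, R. (1964). A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{Annals of Mathematical Statistics}, 35.
\bibitem[Szeg\H{o}(1975)]{szego} Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society.
\bibitem[Wu and Yang(2020)]{wy20} Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics}, 48.
\bibitem[Zhang and Heng(2024)]{zh24} Zhang, J. and Heng, S. (2024). Bridging the gap between design and analysis: randomization inference and sensitivity analysis for matched observational studies with treatment doses. arXiv preprint.
\bibitem[Zhang et al.(2024)]{zsh24} Zhang, J., Small, D. S., and Heng, S. (2024). Sensitivity analysis for matched observational studies with continuous exposures and binary outcomes. \emph{Biometrika}, 111.
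\end{thebibliography}

\end{document}
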